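# A short proof of Fall's theorem on the Hardy–Poincaré inequality with a boundary singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fall proved that the Hardy–Poincaré quotient with a pole on the boundary of a smooth bounded domain has a minimizer exactly when its parameter exceeds a finite threshold. We give a short, self-contained proof. It rests on one exact identity for geometric means of two Poisson kernels of a ball. An outer tangent ball shows that the threshold is finite. An inner tangent ball and the second derivative test show that there is no minimizer at the threshold.

## 1. The theorem and earlier proofs

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded connected open set with $0\in\partial\Omega$. Put $\gamma=N^2/4$ and, for $\lambda\in\mathbb R$,

$$
\mu_\lambda=\inf_{u}\frac{\int|\nabla u|^2-\lambda\int u^2}{\int |x|^{-2}u^2},
\qquad
\lambda^*=\inf_{u}\frac{\int|\nabla u|^2-\gamma\int |x|^{-2}u^2}{\int u^2}.
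$$

The infima are over $u\in H^1_0(\Omega)\setminus\{0\}$, and the integrals are over $\Omega$.

We say that $\Omega$ has *tangent balls at $0$* if there are an open ball contained in $\Omega$ and an open ball disjoint from $\Omega$, both with $0$ on their boundary. This holds whenever $\partial\Omega$ is $C^2$ near $0$, and so for every smooth domain.

**Theorem.** *Suppose that $\Omega$ has tangent balls at $0$. Then $\lambda^*$ is finite, and:*

1. *if $\lambda>\lambda^*$, then $\mu_\lambda<N^2/4$ and $\mu_\lambda$ is attained;*
2. *if $\lambda\le\lambda^*$, then $\mu_\lambda=N^2/4$ and $\mu_\lambda$ is not attained.*

In particular, $\mu_\lambda$ is attained if and only if $\lambda>\lambda^*$. For smooth domains this is the main theorem of Fall [7, Theorem 1.1].

### Previous work

The problem is modelled on that of Brezis and Marcus [2]. Fall and Musina [8] proved that $\sup_\lambda\mu_\lambda=\gamma$ and that $\mu_\lambda$ is attained when $\mu_\lambda<\gamma$. They obtained finiteness of $\lambda^*$ when $\Omega$ lies in a half-space near $0$. They obtained non-attainment at the threshold when $\Omega$ contains a half-ball centred at $0$.

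Fall [7] removed both restrictions. His proof has six steps:

- expand the Laplacian in Fermi coordinates and apply it to the barriers $y^1|y|^{-N/2}e^{Ky^1}\bigl|\log|y|\bigr|^a$, choosing $K$ to control an error that is singular along the boundary;
- derive a local Hardy inequality with a logarithmic remainder;
- make the inequality global with a cut-off function;
- transplant near-minimizers from the half-space to get $\mu_\lambda\le\gamma$;
- prove non-attainment by a weak comparison argument in $H^1_0$, based on the local inequality;
- obtain existence as in [2, 8].

The proof of the inequality has since been simplified. Cazacu replaced Fermi coordinates by the distance function, keeping the exponential and logarithmic factors; see [3, Appendix A] and the survey [5]. Barbatis, Filippas and Tertikas [1] proved the inequality under an outer ball condition, by establishing improved Hardy inequalities on half-balls and transferring them by conformal maps. They also proved that $\gamma$ is sharp under an inner ball condition. I know of no later simplification of the non-attainment proof for general smooth domains.

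### What is new

The contribution is the proof, which simplifies the known arguments in four ways.

1. **One exact identity gives all the barriers** (Lemma 1). There is no change of coordinates, distance function, logarithm, or error term singular along the boundary.
2. **The global inequality is proved directly** (Proposition 2). No local or half-space inequality and no cut-off is used.
3. **Non-attainment follows from the second derivative test** (Proposition 3). The lower barriers are negative near the pole, so the comparison stays away from the singularity. It needs neither Sobolev estimates for the barriers nor an improved Hardy inequality.
4. **The bound $\mu_\lambda\le\gamma$ needs no test functions.** It follows from non-attainment and the same compactness lemma that gives existence (Lemma 4).

The weak hypothesis on $\partial\Omega$ is only a by-product, since tangent balls are already used in [1, 7].

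Several ingredients are known. Taking geometric means of positive solutions is the supersolution construction studied by Devyver, Fraas and Pinchover [6]. The case $s=0$ of Lemma 1 underlies Cazacu's two-pole Hardy inequality for a ball and its exterior [4]. Adding or subtracting a higher power to get a strict sub- or supersolution is Agmon's trick [9, 10], and a square-root correction appears for half-balls in [1]. Maximizing a quotient is the classical generalized maximum principle [11]. Lemma 4 is a variant of the compactness argument in [2, 8].

No result of these works is assumed below. Beyond calculus and basic properties of $H^1_0$, we use only Rellich's theorem, interior elliptic regularity and the strong maximum principle.

## 2. The identity

Let $B$ be an open ball having the segment $[0,p]$ as a diameter, so that $B=\{x: x\cdot(x-p)<0\}$. For $x\ne0,p$, put

$$
h=\frac{|x\cdot(x-p)|}{|x|^{N/2}\,|x-p|^{N/2}},\qquad
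t=\frac{|x|}{|x-p|},\qquad
V=\frac{|p|^2}{|x|^2\,|x-p|^2}.
$$

**Lemma 1.** *For every $s\in\mathbb R$,*

$$
-\Delta(t^sh)=(\gamma-s^2)\,V\,t^sh\qquad\text{in }\mathbb R^N\setminus\partial B. \tag{1}
$$

*Proof.* The Poisson kernels

$$
P=\frac{|x\cdot(x-p)|}{|x|^N},\qquad Q=\frac{|x\cdot(x-p)|}{|x-p|^N}
$$

are positive and harmonic off $\partial B$. Indeed, $P=\pm\bigl(|x|^{2-N}-(p\cdot x)|x|^{-N}\bigr)$ and $Q(x)=P(p-x)$. Put $a=\nabla\log P$ and $b=\nabla\log Q$. Harmonicity says that $\operatorname{div}a=-|a|^2$ and $\operatorname{div}b=-|b|^2$. Hence $f=P^\theta Q^{1-\theta}$ satisfies

$$
-\frac{\Delta f}{f}=\theta|a|^2+(1-\theta)|b|^2-|\theta a+(1-\theta)b|^2=\theta(1-\theta)\,|a-b|^2 .
$$

Moreover,

$$
|a-b|^2=N^2\left|\frac{x}{|x|^2}-\frac{x-p}{|x-p|^2}\right|^2=N^2V .
$$

Taking $\theta=\frac12-\frac sN$ gives $f=t^sh$ and $N^2\theta(1-\theta)=\gamma-s^2$. $\square$

The cost of replacing $V$ by $|x|^{-2}$ will be absorbed by a multiple of $V\sqrt t$. This is possible because, as $x\to0$,

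$$
V-|x|^{-2}=O(|x|^{-1}),\qquad\text{whereas}\qquad V\sqrt t\sim|p|^{-1/2}\,|x|^{-3/2}. \tag{2}
$$

From now on $\Omega$ has tangent balls at $0$. Shrink both balls by the map $x\mapsto x/2$. Then the closed outer ball meets $\overline\Omega$ only at $0$, and the closed inner ball lies in $\Omega\cup\{0\}$.

## 3. The outer ball

**Proposition 2.** *There is a constant $C$ such that*

$$
\gamma\int|x|^{-2}u^2\le\int|\nabla u|^2+C\int u^2\qquad\text{for all }u\in H^1_0(\Omega).
$$

*Proof.* Let $B$ be the outer ball. Since $p\notin\overline\Omega$, we can fix a finite $M>\sup_\Omega\sqrt t$. The function

$$
w=(M-\sqrt t\,)\,h
$$

is smooth and positive in $\Omega$. By (1) with $s=0$ and $s=\frac12$, we have $-\Delta w=\gamma Vw+\frac14V\sqrt t\,h$. Since $w\le Mh$, this gives

$$
-\frac{\Delta w}{w}-\frac{\gamma}{|x|^2}\ \ge\ \gamma\bigl(V-|x|^{-2}\bigr)+\frac{V\sqrt t}{4M}.
$$

The right side is continuous on $\overline\Omega\setminus\{0\}$ and tends to $+\infty$ at $0$, by (2). It is therefore bounded below by a constant $-C$. For $u\in C_c^\infty(\Omega)$, integration by parts gives

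$$
0\le\int\Bigl|\nabla u-u\frac{\nabla w}{w}\Bigr|^2
=\int|\nabla u|^2+\int\frac{\Delta w}{w}u^2
\le\int|\nabla u|^2-\gamma\int|x|^{-2}u^2+C\int u^2 .
$$

Density and Fatou's lemma extend the asserted inequality to $H^1_0(\Omega)$. $\square$

## 4. The inner ball

**Proposition 3.** *Let $\lambda\in\mathbb R$ and $L=-\Delta-\gamma|x|^{-2}-\lambda$. If $u\in C^2(\Omega)$ satisfies $u>0$ and $Lu\ge0$ in $\Omega$, then $\int|x|^{-2}u^2=\infty$.*

*Proof.* Let $B$ be the inner ball, and let $D=B\cap\{|x|<\delta\}$ with $0<\delta<|p|/4$. For $s>0$ put

$$
w_s=(2t^s-1+\sqrt t\,)\,h .
$$

In $D$ we have $0<t<1$, so $|w_s|\le2h$. By (1),

$$
\begin{aligned}
Lw_s&=\bigl(\gamma(V-|x|^{-2})-\lambda\bigr)w_s-\bigl(2s^2t^s+\tfrac14\sqrt t\,\bigr)Vh\\
&\le\Bigl(2\gamma\bigl|V-|x|^{-2}\bigr|+2|\lambda|-\tfrac14V\sqrt t\,\Bigr)h .
\end{aligned}
$$

By (2), we can fix $\delta$ so small that $Lw_s<0$ in $D$ for every $s>0$.

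The cap $\Gamma=\overline B\cap\{|x|=\delta\}$ is a compact subset of $\Omega$. Thus $K=\max_\Gamma 2h/u$ is finite, positive and independent of $s$. We claim that $w_s\le Ku$ in $D$.

The quotient $w_s/u$ is continuous on $\overline D\setminus\{0\}$. It vanishes on the part of this set lying in $\partial B$, and it is at most $K$ on $\Gamma$. It is also nonpositive near $0$, because $2t^s-1+\sqrt t\to-1$ there. So if the claim fails, $w_s/u$ attains a maximum $m>K$ at a point $x_0\in D$. Then $w_s-mu$ has an interior maximum, equal to zero, at $x_0$. Hence

$$
L(w_s-mu)(x_0)=-\Delta(w_s-mu)(x_0)\ge0 .
$$

This contradicts $Lw_s<0\le Lu$ and proves the claim.

Letting $s\to0$ gives $h\le Ku$ in $D$. On the truncated cone $\{x\cdot p>\frac12|x||p|,\ |x|<\delta\}$ we have $x\cdot(p-x)>\frac14|x||p|$. So this cone lies in $D$, and on it $h\ge c|x|^{1-N/2}$ for some $c>0$. Therefore $|x|^{-2}u^2\ge(c/K)^2|x|^{-N}$ on the cone, and the integral diverges. $\square$

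## 5. Proof of the theorem

On $H^1_0(\Omega)$, with norm $\|u\|^2=\int(|\nabla u|^2+u^2)$, consider the quadratic forms

$$
E_{\mu,\lambda}(u)=\int|\nabla u|^2-\mu\int|x|^{-2}u^2-\lambda\int u^2 .
$$

By Proposition 2, these forms are finite and continuous, and $\lambda^*$ is finite. Each $\mu_\lambda$ is finite because $|x|$ is bounded on $\Omega$. By definition,

$$
E_{\mu,\lambda}\ge0\iff\mu\le\mu_\lambda,
\qquad\qquad
E_{\gamma,\lambda}\ge0\iff\lambda\le\lambda^*. \tag{3}
$$

Propositions 2 and 3 imply that

$$
E_{\gamma,\lambda^*}(u)>0\qquad\text{for all }u\ne0. \tag{4}
$$

Indeed, suppose that $E_{\gamma,\lambda^*}(u)=0$ with $u\neq0$. Then $v=|u|$ minimizes the nonnegative form $E_{\gamma,\lambda^*}$, so it is a weak solution of $-\Delta v=(\gamma|x|^{-2}+\lambda^*)v$. The coefficient is smooth in $\Omega$, so $v$ is smooth in $\Omega$. Since $\Omega$ is connected, the strong maximum principle gives $v>0$. Now $\int|x|^{-2}v^2$ is infinite by Proposition 3 and finite by Proposition 2, a contradiction.

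**Lemma 4.** *Suppose that $E_{\mu,\lambda}(u)>0$ for all $u\ne0$, and that $E_{\nu,\kappa}\ge0$ for some $\nu>\max(\mu,0)$ and $\kappa\in\mathbb R$. Then $E_{\mu+\varepsilon,\lambda+\varepsilon}\ge0$ for some $\varepsilon>0$.*

*Proof.* By Proposition 2, it suffices to show that $\inf_{\|u\|=1}E_{\mu,\lambda}(u)>0$. Put $\alpha=\max(\mu,0)/\nu\in[0,1)$. Since $\alpha\nu\ge\mu$, there is a constant $C'$ with

$$
E_{\mu,\lambda}(u)\ \ge\ E_{\mu,\lambda}(u)-\alpha E_{\nu,\kappa}(u)\ \ge\ (1-\alpha)\|u\|^2-C'\int u^2 . \tag{5}
$$

Suppose that $\|u_n\|=1$ and $E_{\mu,\lambda}(u_n)\to0$. By Rellich's theorem, a subsequence converges to some $u$, weakly in $H^1_0$ and strongly in $L^2$. Then (5) gives $C'\int u^2\ge1-\alpha$, so $u\ne0$. A nonnegative continuous quadratic form is convex, hence weakly lower semicontinuous. Thus $E_{\mu,\lambda}(u)\le0$, contrary to the hypothesis. $\square$

**The case $\lambda>\lambda^*$.** By (3), $\mu_\lambda<\gamma$. If $\mu_\lambda$ were not attained, we would have $E_{\mu_\lambda,\lambda}(u)>0$ for all $u\neq0$. Lemma 4, with $(\nu,\kappa)=(\gamma,\lambda^*)$, would then give $E_{\mu_\lambda+\varepsilon,\lambda}\ge0$. This contradicts (3), so $\mu_\lambda$ is attained.

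**The case $\lambda\le\lambda^*$.** By (4), $E_{\gamma,\lambda}(u)>0$ for all $u\ne0$. So every value of the quotient defining $\mu_\lambda$ is strictly greater than $\gamma$. If $\mu_\lambda>\gamma$, then Lemma 4, applied to $E_{\gamma,\lambda^*}$ with $(\nu,\kappa)=(\mu_\lambda,\lambda)$, would give $E_{\gamma,\lambda^*+\varepsilon}\ge0$. This contradicts (3). Hence $\mu_\lambda=\gamma$, and it is not attained.

The theorem is proved. $\blacksquare$
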